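\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{conj}{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[A Short Proof of Uniform Finiteness]{A Short Proof of Uniform Finiteness for CM Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve with complex multiplication over a number field $F$. Bourdon proved that if $F(E[\ell^\infty])$ is a pro-$\ell$ extension of $F(\mu_\ell)$, then the prime $\ell$ is bounded in terms of $[F:\Q]$ alone.

We reduce this theorem to the growth of imaginary quadratic class numbers in two paragraphs, using a fixed point of an $\ell$-group and a single $\ell$-isogeny. The argument treats all orders at once and needs no ray class fields, Weber functions or Cartan subgroups. We also include an elementary proof of the class number estimate, which earlier proofs quote.
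\end{abstract}

\maketitle

\section{Introduction}

The absolute Galois group of a number field $F$ has an outer action on the geometric pro-$\ell$ fundamental group of $\mathbb{P}^1\setminus\{0,1,\infty\}$. By work of Anderson and Ihara \cite{AI}, the field cut out by this action is pro-$\ell$ over $F(\mu_{\ell^\infty})$ and unramified outside $\ell$. An abelian variety $A/F$ is called \emph{heavenly at $\ell$} if $F(A[\ell^\infty])$ shares these two properties. Rasmussen and Tamagawa \cite{RT1,RT2} predicted that this seldom happens:

\begin{conj}
If $A/F$ is heavenly at $\ell$, then $\ell$ is bounded in terms of $\dim A$ and $[F:\Q]$.
\end{conj}

For elliptic curves with complex multiplication (CM), Bourdon \cite{Bourdon} proved the conjecture in a stronger form, with no condition on ramification:

\begin{thm1}
For each $n\geq 1$ there is a number $C(n)$ such that $\ell\leq C(n)$ whenever $\ell$ is a prime, $F$ is a number field of degree $n$, and $E/F$ is a CM elliptic curve for which $F(E[\ell^\infty])/F(\mu_\ell)$ is pro-$\ell$.
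\end{thm1}

Her proof first treats maximal orders. When $\ell$ is odd and unramified in the CM field, the orders of the Cartan subgroups force $F(E[\ell])=F(\mu_\ell)$. This field contains the CM field and the values of the Weber function on $E[\ell]$, hence a ray class field, whose degree is too large unless $\ell$ is small. Other orders are reduced to this case by an isogeny and a bound on the conductor. Finally, the ramified primes are bounded by the theory of ring class fields and Heilbronn's theorem \cite{Heilbronn} that class numbers tend to infinity. Lombardo \cite{Lombardo} extended the result to every dimension along the same lines, using lower bounds for the degrees of division fields and a theorem of Tsimerman.

We keep only the ingredients of Bourdon's last step, by making $\ell$ divide the discriminant in every case. The proof consists of two observations.
\begin{enumerate}
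\item If $\ell$ does not divide the discriminant of $\End(E)$, then exactly $\ell\pm1$ lines of $E[\ell]$ are not stable under $\End(E)$. An $\ell$-group must fix one of them. The quotient by that line is a CM curve over $F(\mu_\ell)$ whose order has discriminant divisible by $\ell$.
\item The order of any CM curve over $F(\mu_\ell)$ has class number at most $2n$, because ring class fields are generalized dihedral over $\Q$ while $\Q(\mu_\ell)$ is cyclic.
\end{enumerate}
These are proved in Section 3. Some lower bound for class numbers is unavoidable, as Section 4 explains, and so we prove one in Section 2. A reader content to quote Heilbronn's theorem, as \cite{Bourdon} does, may pass directly from Proposition \ref{ring} to Section 3.

The individual ideas have precedents. The count in (1) is the count of descending isogenies familiar from Kohel's thesis \cite{Kohel}. Ring class fields inside CM division fields were studied by Parish \cite{Parish} and by Bourdon and Clark \cite[\S4]{BC}. The use of the dihedral structure to compare singular moduli with roots of unity is standard; see, for instance, \cite[\S6.1]{Fowler}. Our contribution is to combine (1) and (2) into a proof of Theorem 1.

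The class number estimate and the method behind it are not ours. The method comes from OpenAI's exclusion of Landau--Siegel zeros \cite{OpenAI}, as simplified by Kerr \cite{Kerr} and others. We follow the accounts of Guo \cite{Guo} and, most closely, Granville \cite[\S4]{Granville}. Guo credits the change of basis to Green and the nonvanishing argument to van Dijk. We have only specialized the parameters and replaced $L(1,\chi)$ by a count of values of reduced forms, which covers nonmaximal orders directly.

\subsection*{Notation}
\begin{itemize}
\item Number fields are subfields of $\C$, and $\mu_m$ is the group of $m$th roots of unity. The letters $\ell$, $p$ and $P$ denote primes.
\item $\End(E)$ is the ring of endomorphisms of $E$ over $\bar{\Q}$, and $j_E$ is the $j$-invariant. We say $E$ has CM if $\End(E)$ is an order in an imaginary quadratic field $K$. We do not assume that the order is maximal or that the base field contains $K$.
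\item $\OO_K$ and $d_K$ are the maximal order and the discriminant of $K$. An order $\OO\subseteq \OO_K$ has discriminant $D=[\OO_K:\OO]^2d_K$ and class number $h(D)$.
\item Constants implied by $O(\cdot)$, $\ll$ and $\gg$ are absolute and effective.
\end{itemize}

\section{Background on Ring Class Fields and Class Numbers}

The proof of Theorem 1 uses one textbook result from the theory of complex multiplication.

\begin{prop}\label{ring}
Let $E$ have CM by the order of discriminant $D$ in $K$, and put $H=K(j_E)$. Then $H/\Q$ is Galois of degree $2h(D)$, and every element of $\Gal(H/\Q)$ outside $\Gal(H/K)$ has order $2$.
\end{prop}

\begin{proof}
The field $H$ is the ring class field of the order \cite[Theorem 11.1]{Cox}, and its Galois group over $\Q$ is generalized dihedral \cite[Lemma 9.3]{Cox}.
\end{proof}

The rest of this section proves that $h(D)\to\infty$ as $D\to-\infty$. We use the elementary estimates of Chebyshev and Mertens,
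\[
\sum_{p\leq X}\log p\ll X,\qquad \sum_{p\leq X}\frac{\log p}{p}=\log X+O(1),
\]
and the fact that $h(D)$ is the number of reduced primitive positive definite binary quadratic forms of discriminant $D$ \cite[Theorems 2.8 and 7.7]{Cox}. Put $q=|D|\geq3$, and let $\PP$ be the set of primes in $(q,q^4]$ modulo which $D$ is not a square.

\begin{lem}\label{inert}
We have $\displaystyle\sum_{p\in\PP}\frac{\log p}{p}\leq\frac52\log q+O(1)$.
\end{lem}

\begin{proof}
We may assume $\PP$ is nonempty. Let $P$ be its largest element, and put $s=\lceil P/q\rceil$, so that $s\leq 2P/q<P$. Let $R=\Z[\sqrt D]$. For $p\in\PP$ the ring $R/pR$ is a field, and $\alpha^p\equiv\bar\alpha \pmod{pR}$ for all $\alpha\in R$. The set
\[
A=\{u+v\sqrt D\in R: 0\leq u,v<\sqrt P\}
\]
has at least $P$ elements. They are distinct modulo $P$ and have absolute value at most $B=2q^{5/2}$.

Form a matrix with one row for each monomial $f=x^iy^k$ with $i+qk<P$, one column for each pair $(\alpha,r)$ with $\alpha\in A$ and $0\leq r<s$, and entries $(\partial_x^rf)(\alpha,\bar\alpha)$. Let $N$ be the number of rows and $S$ the sum of $i$ over all rows. Since $i<P$ and $k<s$, and each $i$ occurs at least $(P-i)/q$ times,
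\[
N\leq Ps\leq \frac{2P^2}{q},\qquad S\geq\sum_{i=0}^{P-1}\frac{i(P-i)}{q}=\frac{P^3-P}{6q}.
\]
In particular $NP\ll S$.

\emph{Nonvanishing.} A linear relation among the rows modulo $P$ gives a nonzero combination $f$ of our monomials, over $R/PR$, whose row vanishes. The exponents $i+Pk$ are distinct, so $g(t)=f(t,t^P)$ is nonzero, and its degree is less than $Ps$. As $t^P$ has derivative zero, $g^{(r)}(\alpha)=(\partial_x^rf)(\alpha,\bar\alpha)=0$ for $\alpha\in A$ and $r<s$. Since $s<P$, this gives $g$ at least $P$ roots of multiplicity at least $s$, which is impossible. Hence some $N\times N$ minor $\Delta\in R$ is nonzero.

\emph{Divisibility.} Fix $p\in\PP$. Replace each $x^iy^k$ by $x^{i-pm}y^k(x^p-y)^m$, where $m=\lfloor i/p\rfloor$. This adds integer multiples of the monomials $x^{i-p\nu}y^{k+\nu}$ with $1\leq\nu\leq m$. They index rows because $p>q$, and they have smaller degree in $x$, so $\Delta$ is unchanged. At each $(\alpha,\bar\alpha)$, the polynomial $x^p-y$ and all its $x$-derivatives take values in $pR$. By the product rule the new row is divisible by $p^m$. Thus $\Delta$ is divisible in $R$ by a power of $p$ with exponent at least $S/p-N$. These powers are coprime, and nonzero elements of $R$ have absolute value at least $1$. Chebyshev's estimate therefore gives
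\[
\log|\Delta|\geq S\sum_{p\in\PP}\frac{\log p}{p}-O(NP).
\]

\emph{Size.} The entries in the row of $x^iy^k$ have absolute value at most $P^sB^{i+s}$. Since $\log N\ll P$ and $s\log(PB)\ll (P/q)\log q\ll P$, expanding the determinant gives
\[
\log|\Delta|\leq N\log N+Ns\log(PB)+S\log B= S\log B+O(NP).
\]
The lemma follows on comparing the two bounds and dividing by $S$.
\end{proof}

\begin{prop}\label{class}
For every negative discriminant $D$ we have $h(D)\gg\sqrt{|D|}/\log|D|$.
\end{prop}

\begin{proof}
Let $p\in(q,q^4]$ be a prime outside $\PP$. Then $p$ is odd and $D$ is a nonzero square modulo $p$, so $p$ is a value of one of the $h(D)$ reduced forms $Q=ax^2+bxy+cy^2$ \cite[Lemma 2.5]{Cox}. Such a form has $1\leq a\leq q$ and $4aQ=(2ax+by)^2+qy^2$. For $X\geq q$, the number of $(x,y)\in\Z^2$ with $Q(x,y)\leq X$ is therefore at most
\[
\bigl(4\sqrt{aX/q}+1\bigr)\bigl(2\sqrt{X/a}+1\bigr)\leq 15X/\sqrt q .
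\]
So the sum of $(\log p)/p$ over those of our primes that lie in $(X,2X]$ is $O(h(D)q^{-1/2}\log q)$. We can cover $(q,q^4]$ by $O(\log q)$ such intervals. By Mertens' estimate and Lemma \ref{inert},
\[
3\log q\leq\frac52\log q+O(1)+O\left(\frac{h(D)\log^2q}{\sqrt q}\right).
\]
This proves the claim for large $q$, and $h(D)\geq1$ covers the rest.
\end{proof}

\section{Proof of Main Result}

We first arrange for $\ell$ to divide the discriminant.

\begin{lem}\label{descend}
Let $E$ be a CM elliptic curve over a number field $L$, and suppose $\Gal(L(E[\ell])/L)$ is an $\ell$-group. Then some elliptic curve $E'/L$ isogenous to $E$ has CM by an order whose discriminant is divisible by $\ell$.
\end{lem}

\begin{proof}
Write $E(\C)=\C/\Lambda$ and $\End(E)=\Z[\omega]\subseteq\OO_K$, an order of discriminant $D$. If $\ell\mid D$, take $E'=E$. Otherwise the characteristic polynomial of $\omega$ on $\Lambda$, which has discriminant $D$, has distinct roots modulo $\ell$. So either $0$ or $2$ of the $\ell+1$ lines in $E[\ell]$ are stable under $\End(E)$. Galois conjugation over $L$ preserves the ring $\End(E)$, and hence permutes the remaining $\ell\pm1$ lines. An $\ell$-group acting on a set of size prime to $\ell$ has a fixed point, so one of these remaining lines, say $W=\Lambda'/\Lambda$, is Galois stable.

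The curve $E'=E/W$ is then defined over $L$, and $E'(\C)=\C/\Lambda'$. We have $\omega\Lambda'\not\subseteq\Lambda'$ by the choice of $W$, whereas $\ell\omega\Lambda'\subseteq\omega\Lambda\subseteq\Lambda'$. Thus $\OO'=\End(E')$ is an order in $K$, and $\omega$ has order $\ell$ in the group $\OO_K/\OO'$. Hence $\ell$ divides the discriminant $[\OO_K:\OO']^2d_K$.
\end{proof}

We will apply this with $L=F(\mu_\ell)$. The degree of that field grows with $\ell$, but the class numbers that occur over it do not.

\begin{lem}\label{cyclic}
Let $[F:\Q]=n$. If an elliptic curve $E'/F(\mu_\ell)$ has CM by an order of discriminant $D'$, then $h(D')\leq 2n$.
\end{lem}

\begin{proof}
Let $K=\Q(\sqrt{D'})$, $H=K(j_{E'})$ and $M=H\cap\Q(\mu_\ell)$. A group is generated by the complement of any proper subgroup, so Proposition \ref{ring} shows that $\Gal(H/\Q)$ is generated by elements of order $2$. Its quotient $\Gal(M/\Q)$ is cyclic, and therefore has order at most $2$. Since $H\subseteq KF(\mu_\ell)$,
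\[
h(D')=\tfrac12[H:\Q]\leq[H:M]=[H(\mu_\ell):\Q(\mu_\ell)]\leq[KF:\Q]\leq 2n. \qedhere
\]
\end{proof}

The theorem follows at once.

\begin{proof}[Proof of Theorem 1]
By hypothesis, Lemma \ref{descend} applies to $E$ over $L=F(\mu_\ell)$. Together with Lemma \ref{cyclic}, it yields a negative discriminant $D'$ with
\[
\ell\mid D' \qquad\text{and}\qquad h(D')\leq 2n.
\]
By Proposition \ref{class}, only finitely many negative discriminants have class number at most $2n$. Let $C(n)$ be the largest of their absolute values.
\end{proof}

Proposition \ref{class} shows more precisely that $C(n)\ll n^2\log^2(2n)$. We can also recover the numerical bounds of \cite{Bourdon}, if we use the class number formula for orders \cite[Theorem 7.24]{Cox}. It shows that $h(f^2d_K)$ is a multiple of $h(d_K)$ and is at least $\varphi(f)/3$, where $\varphi$ is Euler's function. Let $K$ be the CM field of $E$, and write $D'=f^2d_K$. If $\ell\mid f$, then $(\ell-1)/3\leq h(D')\leq 2n$, so $\ell\leq 6n+1$. Otherwise $\ell\mid d_K$, and $h(d_K)\leq[K(j_E):K]\leq n$. For $n\leq 7$, the largest prime dividing such a $d_K$ is recorded in \cite[\S3]{Bourdon}. It exceeds $6n+1$ in each case, so we obtain the same bounds:

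\begin{center}
\begin{tabular}{c|cccc}
$n$ & $1,2$ & $3,4$ & $5,6$ & $7$\\
\hline
bound on $\ell$ & $163$ & $907$ & $2683$ & $5923$
\end{tabular}
\end{center}

\noindent Her bound for $n\leq100$, drawn from the tables of Watkins \cite{Watkins}, follows in the same way.

\section{Closing Remarks}

The proof uses nothing about $\Q(\mu_\ell)$ except that it is cyclic over $\Q$. The bound $\ell\leq C(n)$ therefore holds whenever $[L(E[\ell]):L]$ is a power of $\ell$, where $L$ is the compositum of a field of degree $n$ with any finite cyclic extension of $\Q$, and $E$ is any CM elliptic curve over $L$.

On the other hand, no proof can avoid bounding class numbers from below, because Theorem 1 implies that $h(-\ell)\to\infty$ along the primes $\ell\equiv3\pmod 4$. This comes from a well-known construction; compare \cite{Gross}. Let $K=\Q(\sqrt{-\ell})$, and let $E$ have CM by $\OO_K$ and be defined over $H=K(j_E)$. The endomorphism $\pi=\sqrt{-\ell}$ is defined over $H$, and on $E[\ell]$ it is nonzero with square zero. Each $\sigma\in\Gal(\bar\Q/H)$ commutes with $\pi$, and so acts on $E[\ell]$ as $a(\sigma)+b(\sigma)\pi$ with $a(\sigma),b(\sigma)\in\mathbb{F}_\ell$. Here $a$ is a character, and by the Weil pairing $a^2$ is the mod $\ell$ cyclotomic character.

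Let $F/H$ be the extension of degree at most $2$ cut out by $a^{(\ell-1)/2}$. As $(\ell-1)/2$ is odd, $a$ is trivial over $F(\mu_\ell)$, and $[F(E[\ell]):F(\mu_\ell)]$ divides $\ell$. The extension $F(E[\ell^\infty])/F(E[\ell])$ is always pro-$\ell$. So $E/F$ satisfies the hypothesis of Theorem 1 with $[F:\Q]\leq4h(-\ell)$, and $\ell$ is bounded in terms of $h(-\ell)$.

\end{document}
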